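# A CRITERION FOR SHARP LIPSCHITZ ESTIMATES FOR $\bar\partial_{\mathbf M}$ ON A COMPACT CR MANIFOLD

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine all compact smooth CR manifolds $\mathbf M$, of any codimension, and all degrees $r$ for which there is a formula
$$f=\bar\partial_{\mathbf M}\mathbf R_r(f)+\mathbf R_{r+1}(\bar\partial_{\mathbf M}f)+\mathbf H_r(f)$$
with $\mathbf H_r$ compact and with $\mathbf R_r,\mathbf R_{r+1}$ gaining one complex tangential derivative in the Lipschitz scale. The condition is finite type together with a scale invariant version of $Y(r)$. The Levi form is allowed to vanish.

## 1. INTRODUCTION.

Let $\mathbf M$ be a compact $C^\infty$ CR manifold of CR dimension $n\ge1$ and CR codimension $m$. No embedding is assumed. The CR structure is given by subbundles $T'(\mathbf M)$ and $T''(\mathbf M)=\overline{T'(\mathbf M)}$, and $T^c(\mathbf M)$ denotes the real part of their sum. We fix a hermitian metric on $T'(\mathbf M)$ and a smooth positive density, and put $\Box=\bar\partial_{\mathbf M}\bar\partial_{\mathbf M}^*+\bar\partial_{\mathbf M}^*\bar\partial_{\mathbf M}$.

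Our purpose is to find the exact condition under which the homotopy formula of Polyakov [P] holds with sharp estimates. We begin with the definitions needed to state it.

The manifold has *type at most $N$* if the brackets of length at most $N$ of sections of $T^c(\mathbf M)$ span $T(\mathbf M)$ at every point. A real covector $\theta$ is *characteristic* if it annihilates $T^c(\mathbf M)$. Its Levi form is $\mathcal L_\theta(Z)=i\theta([Z,\bar Z])$, $Z\in T'(\mathbf M)$.

Fix $0\le r\le n$ and write $|L|$ for the operator norm of a hermitian $n\times n$ matrix $L$. For $0<c\le1$ we consider the closed cones
$$\begin{aligned}\mathcal C_c^-&=\{L:\ \text{at least } r+1\text{ eigenvalues of }L\text{ are}\le-c|L|\},\\ \mathcal C_c^+&=\{L:\ \text{at least } n-r+1\text{ eigenvalues of }L\text{ are}\ge c|L|\}.\end{aligned}$$
We say that $\mathbf M$ satisfies *condition $D(r)$* if, for some $c>0$,
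$$\mathcal L_\theta\in\mathcal C_c^-\cup\mathcal C_c^+\quad\text{for every characteristic }\theta. \tag{1}$$
In particular, $\mathcal L_\theta=0$ is permitted.

To define the Lipschitz scale we fix an integer $N\ge2$. We give weight 1 to a finite set of vector fields spanning $T^c(\mathbf M)$, and weight $N$ to a finite set spanning $T(\mathbf M)$. The weight $|D|$ of a product $D$ of these fields is the sum of the weights of the factors. For $\lambda\ge1$ and $a>0$ put
$$\|h\|_{k,\lambda}=\sum_{|D|\le k}\lambda^{-|D|}\sup|Dh|,\qquad \|h\|_{\Pi^a}=\inf\ \sup_{j\ge0}\,2^{ja}\|h_j\|_{k,2^j}. \tag{2}$$
The infimum is over decompositions $h=\sum h_j$ with smooth $h_j$, and $k$ is a large integer, on which the space $\Pi^a$ does not depend. These are the Zygmund-Hölder spaces of [St]. Spaces of forms are defined coefficientwise.

If $\mathbf M$ has type at most $N$, the fields of weight $N$ may be omitted. Then, for $a=p+\alpha$ with $0<\alpha<1$, a function is in $\Pi^a$ when its complex tangential derivatives of order at most $p$ are $\alpha$-Hölder for the Carnot-Carathéodory distance. On a $q$-pseudoconcave manifold this is the scale used in [P].

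Our main result is the following.

**Theorem 1.** *Let $\mathbf M$ be any compact $C^\infty$ CR manifold, $0\le r\le n$ and $N\ge2$. The following are equivalent.*

(a) *$\mathbf M$ has type at most $N$ and satisfies $D(r)$.*

(b) *For some $a>0$ there exist bounded linear operators*
$$\mathbf R_r:\Pi^a_{(0,r)}\to\Pi^{a+1}_{(0,r-1)},\qquad \mathbf R_{r+1}:\Pi^a_{(0,r+1)}\to\Pi^{a+1}_{(0,r)}$$
*and a compact operator $\mathbf H_r$ on $\Pi^a_{(0,r)}$ such that for all $f\in C^\infty_{(0,r)}(\mathbf M)$*
$$f=\bar\partial_{\mathbf M}\mathbf R_r(f)+\mathbf R_{r+1}(\bar\partial_{\mathbf M}f)+\mathbf H_r(f). \tag{3}$$

(c) *Statement* (b) *holds for every $a>0$, with operators independent of $a$, and with $\mathbf H_r$ the orthogonal projection onto a finite dimensional space of smooth forms.*

The proof also settles the corresponding $L^2$ question in finite type. Let $W^k$ be the $L^2$ Sobolev space of order $k$ defined by the fields of weight 1, by duality if $k<0$.

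**Theorem 2.** *A compact CR manifold of finite type satisfies $D(r)$ if and only if*
$$\|u\|_{W^1}\le C\left(\|\bar\partial_{\mathbf M}u\|_{L^2}+\|\bar\partial^*_{\mathbf M}u\|_{L^2}+\|u\|_{L^2}\right),\qquad u\in C^\infty_{(0,r)}(\mathbf M). \tag{4}$$

We do not decide when (4) holds in infinite type. By Theorem 1, no formula as in (b) exists there.

For $N=2$, statement (a) is Kohn's condition $Y(r)$. A $q$-pseudoconcave manifold satisfies it for $r<q$ and for $r>n-q$. Thus Theorem 1 contains the theorem of [P], which treats embedded regular $q$-pseudoconcave manifolds, $1\le r<q$ and $a>1$. It also shows that the formula fails for $r=q$ unless $\mathbf M$ is $(q+1)$-pseudoconcave.

Sharp estimates for hypersurfaces go back to Folland and Stein [FS] and Rothschild and Stein [RS]. In higher codimension, Shaw and Wang [ShW] treated abstract manifolds under $Y(r)$. Laurent-Thiébaut [L] obtained the sharp homotopy formula on all embedded $q$-pseudoconcave manifolds, without the regularity assumption of [P]. In these results $\mathcal L_\theta\ne0$ for all $\theta\neq0$. Subelliptic estimates on functions, with vanishing Levi forms allowed, were proved in [HiN] and [AHNP].

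For hypersurfaces, $D(r)$ is equivalent to the condition of Grigis and Rothschild [GR], who followed Derridj [D] and proved that it is necessary for maximal estimates. Koenig [K] obtained sharp estimates under $D(r)$ in the pseudoconvex finite type case. Coacalle [Co] treats nonpseudoconvex manifolds of hypersurface type, assuming a smooth auxiliary field of hermitian matrices adapted to the Levi form. See [HR] for the $\bar\partial$-Neumann problem. We know [GR] only through [HR] and [Co], which differ on how much of the converse it contains, so we claim no novelty for Theorem 2 when $m=1$. The main new assertion is the sufficiency of $D(r)$ in every codimension, degree and type, without pseudoconvexity or auxiliary fields.

Here is an example with $N=3$. Let $F:\mathbb C^p\to\mathbb C^{2p-1}$ be the squaring map on polynomials of degree less than $p$, so that $dF(z)$ is injective for $z\ne0$. The real and imaginary parts of the standard CR fields of the hypersurface $\operatorname{Im}w=\operatorname{Re}\sum\bar\zeta_jF_j(z)$ generate a rational nilpotent Lie algebra of step 3. A compact quotient of its group is a CR manifold with $n=3p-1$ and $m=2p+1$. Its Levi forms are those of the hypersurface. They depend linearly on $z$, and for $z\ne0$ they have $p$ eigenvalues of each sign. Hence Theorem 1 applies for $r<p$ and $r>n-p$, although $Y(r)$ fails for every $r$.

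We reduce the problem to nilpotent models by the theorem of Androulidakis, Mohsen and Yuncken [AMY], and pass from $L^2$ to $\Pi^a$ by a theorem of Street [St]. The estimate for the models is the core of the paper. Its proof uses induction on the step, an idea of Helffer and Nourrigat [HN], and bounded weights with large Hessian, as in Hörmander [Hö] and Catlin [Ca]. The weights are built from the next to last layer of the Lie algebra. The key point is that the Jacobi identity forces their Hessian to have sufficient rank (Lemma 3.2). Necessity follows the wave packet method of [Hö].

## 2. Construction of $\mathbf R_r$ and $\mathbf H_r$.

Let $Z_j=X_j-iX_{n+j}$ be a local orthonormal frame of $T'(\mathbf M)$, let $\bar\omega_j$ be dual to $\bar Z_j$, and let $e_j$ be exterior multiplication by $\bar\omega_j$. Up to terms of order zero, $\bar\partial_{\mathbf M}=\sum e_j\bar Z_j$ and $\bar\partial^*_{\mathbf M}=-\sum e_j^*Z_j$.

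We also write $X_1,\dots,X_{2n}$ for the generators of the free nilpotent Lie algebra $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_s$ of step $s$. Let $G$ be its simply connected group and $\delta_t$ its dilations. For $\ell\in\mathfrak g^*$ let $\pi_\ell$ be Kirillov's irreducible representation, so that $\pi_\ell(Y)=i\ell(Y)$ for central $Y$. For a unitary representation $\pi$ and an $r$-form $u$ whose coefficients are smooth vectors, put
$$d=\sum e_j\pi(\bar Z_j),\qquad Q(u)=\|du\|^2+\|d^*u\|^2,\qquad \|Xu\|^2=\sum\|\pi(X_j)u\|^2 .$$

Let $\mathcal L(\ell)$ be the hermitian matrix $\big(i\ell([Z_j,\bar Z_k])\big)$. For a closed cone $\mathcal C$, denote by $\Gamma(\mathcal C)$ the set of $\ell$ such that every $\ell'$ in the coadjoint orbit of $\ell$ satisfies
$$\ell'([\bar Z_j,\bar Z_k])=0\ \text{ for all } j,k,\qquad \mathcal L(\ell')\in\mathcal C. \tag{5}$$
This set is closed. It is invariant under the coadjoint action, positive scalars, dilations, and addition of elements of $\mathfrak g_1^*$. If $\ell\in\Gamma(\mathcal C)$, the operators $\pi_\ell(\bar Z_j)$ commute, so $d^2=0$.

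**Proposition 2.1.** *There is a constant $C=C(n,s,c)$ such that*
$$\|Xu\|^2\le C\,Q(u) \tag{6}$$
*in every representation $\pi_\ell$ with $\ell\in\Gamma(\mathcal C_c^-\cup\mathcal C_c^+)$.*

The proof is given in section 3. We combine the proposition with two known results.

**Theorem A** ([AMY], Theorem A, with its extension to bundles stated there). *Let the brackets of $X_1,\dots,X_{2n}$ of length at most $s$ span the tangent space on an open set. Let $\mathcal T_x$ be the set of $\ell\in\mathfrak g^*$ for which there are $x_\nu\to x$, $\xi_\nu\in T^*_{x_\nu}$ and $t_\nu\to0^+$ with $t_\nu^j\xi_\nu(Y)\to\ell(Y)$ for every bracket $Y$ of length $j\le s$. This set is invariant under the coadjoint action.*

*Let $P$ be a matrix polynomial of degree two in the $X_j$ with smooth coefficients, and let $P_x$ be its quadratic part with coefficients frozen at $x$. Suppose that $\pi_\ell(P_x)$ is injective on smooth vectors for all $x$ and all nonzero $\ell\in\mathcal T_x$. Then $Pu\in W^k_{loc}$ implies $u\in W^{k+2}_{loc}$, for every integer $k$.*

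**Theorem B** ([St], Chapters 6–8). *Let $\mathbf M$ have type at most $N$. The scale $\Pi^a$ extends to a scale of Banach spaces of distributions, $a\in\mathbb R$, in which sections of $T^c(\mathbf M)$ map $\Pi^{a+1}$ boundedly to $\Pi^a$. If an operator $P$ as above satisfies $\|u\|_{W^2}\le C(\|Pu\|_{L^2}+\|u\|_{L^2})$, then $Pu\in\Pi^a$ implies $u\in\Pi^{a+2}$ for every distribution $u$ and every real $a$.*

**Proposition 2.2.** *Statement* (a) *of Theorem 1 implies* (c) *and estimate (4).*

**Proof.** Take $s=N$ and $\ell\in\mathcal T_x$. The covectors $t_\nu\xi_\nu$ are bounded on $T^c(\mathbf M)$, so $t_\nu^2\xi_\nu$ differs from a characteristic covector by $o(1)$. Integrability and (1) show that $\ell$ satisfies (5) with $\mathcal C=\mathcal C^-_c\cup\mathcal C^+_c$. Since $\mathcal T_x$ is invariant, $\mathcal T_x\subset\Gamma(\mathcal C)$.

We have $\pi_\ell(\Box_x)=dd^*+d^*d$. By (6), the coefficients of a form in its kernel are $G$-invariant, and therefore vanish if $\ell\neq0$. Theorem A and the closed graph theorem give
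$$\|u\|_{W^{k+2}}\le C(\|\Box u\|_{W^k}+\|u\|_{L^2}),\qquad k=-1,0.$$
The case $k=-1$ implies (4).

It also follows that $\Box$ is hypoelliptic, and is selfadjoint on $W^2$ with compact resolvent. Let $\mathbf H_r$ be the projection onto its kernel and $\mathbf K_r$ its Green operator. The latter preserves $C^\infty$, so it extends to distributions by duality. By Theorem B and the closed graph theorem, it is bounded from $\Pi^a$ to $\Pi^{a+2}$ for all real $a$. Put
$$\mathbf R_r=\bar\partial^*_{\mathbf M}\mathbf K_r,\qquad \mathbf R_{r+1}=\mathbf K_r\bar\partial^*_{\mathbf M}.$$
Both operators gain one derivative. Since $\bar\partial^*_{\mathbf M}\bar\partial_{\mathbf M}$ commutes with $\mathbf K_r$, the identity $f=\Box\mathbf K_rf+\mathbf H_rf$ is (3). $\square$

If (a) holds in degrees $r$ and $r+1$, the two resulting operators $\mathbf R_{r+1}$ coincide.

## 3. Estimates for the model operators.

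In this section we prove Proposition 2.1. We use three standard facts about representations of $G$.

(i) Kirillov's bijection between coadjoint orbits and the unitary dual is a homeomorphism [Br].

(ii) Let $\Lambda=(1-\sum\pi(X_j)^2)^{1/2}$. The smooth vectors are those in the domain of every power of $\Lambda$. For even $k$ and $j\le k$ we have $\|\pi(X_{i_1})\cdots\pi(X_{i_j})v\|\le C_k\|\Lambda^kv\|$, uniformly in $\pi$. This is Folland's estimate [F], transferred to unitary representations (cf. [HN]).

(iii) $\|\pi(g)v-v\|\le|g|\,\|Xv\|$, where $|g|$ is the Carnot-Carathéodory norm. For $A\in\mathfrak g_j$ we have $|\exp A|\le C|A|^{1/j}$.

The first lemma shows that an orbit cannot pass from one of the two cones to the other.

**Lemma 3.1.** $\Gamma(\mathcal C_c^-\cup\mathcal C_c^+)=\Gamma(\mathcal C_c^-)\cup\Gamma(\mathcal C_c^+)$.

**Proof.** For $r=0$ and $r=n$ one cone is empty. Let $0<r<n$. The cones meet only at zero, and their nonzero elements have rank at least two.

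For $\ell$ in the left hand side consider the skew form $\Omega_g(X,Y)=\ell(\operatorname{Ad}_g[X,Y])$ on $\mathfrak g_1$. It has type $(1,1)$ and is polynomial in $g$. With $\mathfrak g_1$ acting by left invariant fields, the Jacobi identity gives
$$X\Omega(Y,Y')+Y\Omega(Y',X)+Y'\Omega(X,Y)=0. \tag{7}$$

Suppose nonzero elements of both cones occur on the orbit. Then the algebraic set $\{\Omega=0\}$ disconnects $G$, so it contains a piece of analytic hypersurface $\{\rho=0\}$, $d\rho\ne0$. Locally $\Omega=\rho^k\Omega'$, where $k\ge1$ and $\Omega'$ is analytic and not identically zero on the hypersurface.

Since $\mathfrak g_1$ generates $\mathfrak g$, the form $\alpha(X)=X\rho$ on $\mathfrak g_1$ does not vanish on any open part of the hypersurface. Choose a point of it where $\alpha\ne0$ and $\Omega'\ne0$. Dividing (7) by $\rho^{k-1}$ gives $\alpha\wedge\Omega'=0$ there. So the hermitian matrix of $\Omega'$ has rank one. But it is a limit, from the side $\rho>0$, of elements of $\mathcal C_c^-\cup\mathcal C_c^+$. This is a contradiction. $\square$

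The interchange $Z_j\leftrightarrow\bar Z_j$ replaces $\mathcal L$ by $-\overline{\mathcal L}$. Together with the Hodge star, it turns (6) for $\mathcal C_c^+$ in degree $r$ into (6) for $\mathcal C_c^-$ in degree $n-r$. It therefore suffices to consider $r<n$ and $\ell\in\Gamma_c:=\Gamma(\mathcal C_c^-)$. We use induction on $s$.

Let $s\le2$. After a unitary change of the $Z_j$ we have $\pi([Z_j,\bar Z_k])=\mu_j\delta_{jk}$ with $\mu_1\le\dots\le\mu_n$. Then
$$Q(u)=\sum_{|J|=r}\Big(\sum_{j\notin J}\|\pi(\bar Z_j)u_J\|^2+\sum_{j\in J}\|\pi(Z_j)u_J\|^2\Big),\qquad \|\pi(Z_j)v\|^2-\|\pi(\bar Z_j)v\|^2=\mu_j\|v\|^2.$$
Each $J$ omits an index $j\le r+1$, so $Q(u)\ge c|\mathcal L|\,\|u\|^2$. Also $\|Xu\|^2\le Q(u)+n|\mathcal L|\,\|u\|^2$. This proves (6).

From now on $s\ge3$, and (6) is assumed for step $s-1$ and every $c$. Denote by $\ell_s$ the restriction of $\ell$ to $\mathfrak g_s$, extended by zero to the other layers. It is constant on orbits. Fix a basis $A_1,\dots,A_p$ of $\mathfrak g_{s-1}$ and put
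$$\beta_{j\alpha}=\ell_s([Z_j,A_\alpha]),\qquad B=\Big(\sum_\alpha\beta_{j\alpha}\bar\beta_{k\alpha}\Big)_{j,k}\ \ge0.$$

**Lemma 3.2.** *There is $\kappa\in(0,1]$ such that, for all $\ell\in\Gamma_c$ with $|\ell_s|=1$, the matrix $B$ has at least $r+1$ eigenvalues $\ge\kappa$, and $|B|\le1/\kappa$.*

**Proof.** We have $\ell_s=\lim_{t\to\infty}t^{-s}\ell\circ\delta_t\in\Gamma_c$, so we may assume $\ell=\ell_s$. By compactness it suffices to prove $\operatorname{rank}B\ge r+1$. Suppose the contrary.

Let $\mathfrak s=\{Y:\ell([Y,\mathfrak g])=0\}$. This is a graded subalgebra. Put
$$\mathfrak w_1=\mathfrak s\cap\mathfrak g_1,\qquad \mathfrak w_j=\mathfrak g_j\ \ (j\ge2),\qquad \mathfrak w=\bigoplus\mathfrak w_j.$$
Both $\mathfrak w$ and $[\mathfrak w,\mathfrak w]$ are ideals. The null space $E\subset\operatorname{span}(Z_j)$ of $B$ has dimension at least $n-r$, and $E$ and $\bar E$ lie in the complexification of $\mathfrak w_1$. We claim that
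$$\ell'\in\Gamma_c,\quad\ell'([\mathfrak w,\mathfrak w])=0\quad\Longrightarrow\quad\ell'([\mathfrak g,\mathfrak g])=0. \tag{8}$$
Indeed, every point of the orbit of $\ell'$ annihilates $[\mathfrak w,\mathfrak w]$, so its Levi form vanishes on $E$. Such a form cannot have $r+1$ negative eigenvalues, so by (5) it is zero. Thus the whole orbit annihilates $\mathfrak g_2$, and hence the ideal $[\mathfrak g,\mathfrak g]$ generated by $\mathfrak g_2$.

By (8), $\ell([\mathfrak w_j,\mathfrak w_{s-j}])\ne0$ for some $j\le s/2$. The least $k$ with $\mathfrak w_k\not\subset\mathfrak s$ therefore satisfies $2\le k\le s/2$. Choose $Y\in\mathfrak g_{s-k}$ such that $\ell'=\ell\circ\operatorname{ad}Y$ is nonzero on $\mathfrak g_k$. It vanishes on the other layers. Since $2(s-k)\ge s$, we have $(\operatorname{ad}Y)^2=0$. So the orbit of $\ell$ contains $\ell+t\ell'$ for all $t$. Dividing by $t\to+\infty$ gives $\ell'\in\Gamma_c$.

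The $k$-th layer of $[\mathfrak w,\mathfrak w]$ is spanned by $[\mathfrak w_i,\mathfrak w_j]$ with $i,j<k$. It is therefore contained in $\mathfrak s$, where $\ell'$ vanishes. This contradicts (8). $\square$

Next we use the induction hypothesis to obtain (6) with a lower order error.

**Lemma 3.3.** *For $\ell\in\Gamma_c$ with $|\ell_s|\le1$ we have, with a constant independent of $\ell$,*
$$\|Xu\|^2\le C\left(Q(u)+\|u\|^2\right). \tag{9}$$

**Proof.** Let $C_1$ be the constant in (6) for step $s-1$. We first show that for every $K>1$ there is $\lambda_0$, independent of $\ell$, such that
$$\|Xu\|^2\le2C_1Q(u) \tag{10}$$
whenever $\lambda\ge\lambda_0$ and the $\Lambda$-spectrum of $u$ lies in $[\lambda/K,K\lambda]$.

Otherwise there are counterexamples $(\ell_\nu,u_\nu,\lambda_\nu)$ with $\|u_\nu\|=1$ and $\lambda_\nu\to\infty$. In the representations $\pi_\nu=\pi_{\ell_\nu}\circ\delta_{1/\lambda_\nu}$ we have $\|Xu_\nu\|^2\ge K^{-2}-o(1)$. By (ii), the derivatives of $u_\nu$ of each order are bounded. So a subsequence of the functions $(\pi_\nu(g)u_{\nu,I},u_{\nu,J})$ converges in $C^\infty(G)$.

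The limit is a positive definite matrix function. It therefore equals $(\sigma(g)v_I,v_J)$ for a unitary representation $\sigma$ generated by smooth vectors $v_I$. Taking second derivatives at the identity gives
$$\|Xv\|^2\ge2C_1Q(v),\qquad\|Xv\|>0.$$
On the other hand, $\sigma$ is weakly contained in every tail of the sequence $\pi_\nu$. The functional of $\pi_\nu$ lies in $\Gamma_c$ and has norm at most $\lambda_\nu^{-s}$ on $\mathfrak g_s$. By (i), $\sigma$ is a direct integral of representations $\pi_\ell$ with $\ell\in\Gamma_c$ and $\ell_s=0$. Hence $\|Xv\|^2\le C_1Q(v)$, a contradiction. This proves (10).

The operator function $z\mapsto\Lambda^{-z}\pi(X_j)\Lambda^{z-1}$ has norm at most 1 on $\operatorname{Re}z=1$. By (ii) it is bounded on $\operatorname{Re}z=-1$. Apply the three lines theorem and Cauchy's inequality to its matrix coefficients between vectors with compact $\Lambda$-spectrum. They bound its derivative on the imaginary axis, and so
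$$\|[\pi(X_j),\Lambda^{i\tau}]u\|\le C|\tau|\,\|\Lambda u\|,\qquad\tau\in\mathbb R. \tag{11}$$

Take a real $\phi\in C_0^\infty(-1,1)$ with $\int\phi^2=1$. For $b\in\mathbb R$ put
$$u_b=\phi(\epsilon\log\Lambda-b)u=\int\hat\phi(\tau)e^{-ib\tau}\Lambda^{i\epsilon\tau}u\,d\tau.$$
Then $\int\|u_b\|^2db=\|u\|^2$ and $\int\|Xu_b\|^2db=\|Xu\|^2$. Plancherel's formula in $b$ and (11) give
$$\int Q(u_b)\,db\le2Q(u)+C\epsilon^2\|\Lambda u\|^2.$$
For $b\ge b_0(\epsilon)$ we apply (10), with $K=e^{1/\epsilon}$, to $u_b$. For $b<b_0(\epsilon)$ we have $\|Xu_b\|^2\le C_\epsilon\|u_b\|^2$. Integration in $b$ yields
$$\|Xu\|^2\le4C_1Q(u)+2C_1C\epsilon^2\left(\|Xu\|^2+\|u\|^2\right)+C_\epsilon\|u\|^2.$$
The constants $C_1$ and $C$ do not depend on $\epsilon$, so (9) follows when $\epsilon$ is small. $\square$

We now introduce the weights. Let $\ell\in\Gamma_c$, $|\ell_s|=1$ and $\pi=\pi_\ell$. Since $2(s-1)>s$, the selfadjoint operators $x_\alpha=-i\pi(A_\alpha)$ commute. Functions $\psi(x)$ of these operators preserve smooth vectors if $\psi$ is a polynomial or is in $C_0^\infty(\mathbb R^p)$. They satisfy
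$$[\pi(Z_j),\psi(x)]=\beta_j\cdot\nabla\psi(x),\qquad[\pi(\bar Z_j),\psi(x)]=\bar\beta_j\cdot\nabla\psi(x). \tag{12}$$
For real $\psi$ we define $d_\psi$ and $Q_\psi$ by replacing $\pi(Z_j)$ and $\pi(\bar Z_j)$ with
$$\pi(Z_j)-\beta_j\cdot\nabla\psi(x)\quad\text{and}\quad\pi(\bar Z_j)+\bar\beta_j\cdot\nabla\psi(x). \tag{13}$$
If $\psi\in C_0^\infty$, then $d_\psi=e^{-\psi(x)}d\,e^{\psi(x)}$.

**Lemma 3.4.** *There is a real $\psi\in C_0^\infty(\mathbb R^p)$, independent of $\ell$, such that $\|u\|^2\le Q_\psi(u)$.*

**Proof.** All constants below are independent of $\ell$.

First consider $\psi_t(x)=-t|x|^2/4$ with $t>0$. The operators (13) are then the images of $Z_j,\bar Z_j$ under $\pi\circ\Phi$, where $\Phi$ is the real automorphism of the free algebra $\mathfrak g$ given by
$$\Phi Z_j=Z_j-\frac{it}2\sum_\alpha\beta_{j\alpha}A_\alpha.$$
This automorphism is the identity on $\mathfrak g_s$. The orbit corresponding to $\pi\circ\Phi$ consists of the functionals $\ell'\circ\Phi$, with $\ell'$ in the orbit of $\ell$. Expanding the brackets gives
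$$\ell'([\Phi\bar Z_j,\Phi\bar Z_k])=0,\qquad\mathcal L(\ell'\circ\Phi)=L-tB,\quad\text{where } L=\mathcal L(\ell').$$
By the minimax principle and Lemma 3.2, the $(r+1)$-st smallest eigenvalue of $L-tB$ is at most
$$\min\big(-c|L|,\ |L|-\kappa t\big)\le-\frac c2|L|-\frac{c\kappa}4t.$$
Since $|L-tB|\le|L|+t/\kappa$, we obtain $\ell\circ\Phi\in\Gamma_{c'}$ with $c'=c\kappa^2/4$, independently of $t$. Moreover $|\mathcal L|\ge c\kappa t/4$ on the orbit of $\ell\circ\Phi$.

There is $\epsilon_0>0$ such that $\|Xv\|^2\ge\epsilon_0\tau\|v\|^2$ in every irreducible representation on whose orbit $|\mathcal L|\ge\tau$. To see this, reduce to $\tau=1$ by dilation. If the assertion were false, (iii) would place the trivial representation in the closure of these representations. This contradicts (i), because their orbits form a closed set not containing 0.

Combining this bound with Lemma 3.3 for $c'$, we get $\epsilon_1>0$ such that
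$$Q_{\psi_t}(u)\ge(\epsilon_1t-1)\|u\|^2. \tag{14}$$

Next let $\psi'$ be any real affine function. Then (13) corresponds to the product of $\pi$ with a unitary character, that is, to $\ell+\gamma\in\Gamma_c$ with $\gamma\in\mathfrak g_1^*$. The operators $x_\alpha$ are unchanged.

Suppose the joint $x$-spectrum of $u$ lies in the unit ball with center $y$, where $|y|\ge2$. Put $A=2|y|^{-2}\sum y_\alpha A_\alpha$. On this ball $\pi(\exp A)$ is multiplication by $e^{i\vartheta}$ with $1\le\vartheta\le3$. So $\|\pi(\exp A)u-u\|\ge\|u\|/2$. By (iii) and Lemma 3.3, applied to $\ell+\gamma$,
$$Q_{\psi'}(u)\ge\big(\epsilon_2|y|^{2/(s-1)}-1\big)\|u\|^2, \tag{15}$$
with $\epsilon_2>0$ independent of $\psi'$.

Now fix a real $\phi\in C_0^\infty(\mathbb R^p)$ equal to $|x|^2/4$ for $|x|\le2$, and set
$$\psi(x)=-tR^2\phi(x/R),\qquad R\ge2.$$
Its Hessian is bounded by $Ct$. Let $\chi$ be a real smooth function supported in the unit ball with $\int\chi^2=1$, and put $u_y=\chi(x-y)u$. Then $\int\|u_y\|^2dy=\|u\|^2$, and (12) gives
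$$\int Q_\psi(u_y)\,dy\le2Q_\psi(u)+C_0\|u\|^2, \tag{16}$$
with $C_0$ independent of $t$ and $R$.

If $|y|\le R$, then $Q_\psi(u_y)=Q_{\psi_t}(u_y)$. If $|y|>R$, let $\psi'$ be the first order Taylor polynomial of $\psi$ at $y$. On the spectrum of $u_y$ we have $|\nabla\psi-\nabla\psi'|\le Ct$, so
$$Q_\psi(u_y)\ge\tfrac12Q_{\psi'}(u_y)-Ct^2\|u_y\|^2.$$
Using (14) and (15), we choose first $t$ and then $R$ so large that $Q_\psi(u_y)\ge(C_0+2)\|u_y\|^2$ for all $y$. The lemma follows from (16). $\square$

**Proof of Proposition 2.1.** If $\ell_s=0$, the induction hypothesis applies. Otherwise a dilation makes $|\ell_s|=1$.

We regard $d$ and $d^*$ as closed operators. Friedrichs' mollifier argument, with the operators $\pi(\phi_\epsilon)$ for an approximate identity $\phi_\epsilon$ on $G$, shows that smooth vectors are dense in $\operatorname{Dom}d\cap\operatorname{Dom}d^*$ for the graph norm. Since $d_\psi-d$ is bounded, Lemma 3.4 holds on this whole space.

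By the usual Hilbert space argument [Hö], every $r$-form in $\ker d_\psi$ is the image under $d_\psi$ of a form of no larger norm. The same is true for $d_\psi^*$. Conjugating by $e^{\pm\psi(x)}$, we obtain these statements for $d$ and $d^*$, with the constant $K=e^{2\sup|\psi|}$.

Write $u=v+v'$ with $v\in\ker d$ and $v'\perp\ker d$. Then $v'\in\ker d^*$, so $v=dw$ and $v'=d^*w'$ with $\|w\|^2+\|w'\|^2\le K^2\|u\|^2$. Hence
$$\|u\|^2=(w,d^*u)+(w',du)\le K\|u\|\,Q(u)^{1/2}.$$
Substituting this in (9) gives (6) and completes the induction. $\square$

## 4. Necessity of the conditions.

Since (c) implies (b), it remains to prove the following.

**Proposition 4.1.** *Statement* (b) *of Theorem 1 implies* (a). *On a manifold of finite type, estimate (4) implies $D(r)$.*

Fix a large $k>a+1$ divisible by $2N$, and let $b\in\{a,a+1\}$. Definition (2) gives
$$\|h\|_{\Pi^b}\le C\lambda^b\|h\|_{k,\lambda}. \tag{17}$$
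Splitting the sum in (2) at $2^j=\lambda$, we can also write any $v$ with $\|v\|_{\Pi^b}\le1$ as $v_0+v_1$, where
$$\sup|v_0|\le C\lambda^{-b},\qquad\sup|v_1|\le C,\qquad\|v_1\|_{k,1}\le C\lambda^{k-b}. \tag{18}$$

In the rest of this section, constants $C$ are independent of $\epsilon$. The constants in $O(\cdot)$, and the meaning of "large $\lambda$", may depend on $\epsilon$.

**Lemma 4.2.** *Suppose that for each $\epsilon\in(0,1)$ and all large $\lambda$ there is a smooth $(0,r)$-form $f_\lambda\ne0$, supported in a frame neighborhood, such that, with $J_\lambda=\|f_\lambda\|_{L^2}^2$,*
$$\begin{aligned}&\|f_\lambda\|_{k,\lambda}\le C,&&\|\bar\partial_{\mathbf M}f_\lambda\|_{k,\lambda}\le C\epsilon\lambda,\\&\|f_\lambda\|_{L^1}\le CJ_\lambda,&&\|\bar\partial^*_{\mathbf M}f_\lambda\|_{L^1}\le C\epsilon\lambda J_\lambda.\end{aligned} \tag{19}$$
*Suppose also that there are $w\in\{2,N\}$, $\eta>0$ and a vector field $Y$, acting on coefficients, with $\sup|(Y^*)^{k/w}v|\le C\|v\|_{k,1}$, such that $T=\lambda^{-w}Y$ satisfies*
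$$\|(1-T)^jg\|_{L^1}=O(\lambda^{-\eta j})J_\lambda\quad\text{for all } j\ge1 \text{ and } g=f_\lambda,\ \lambda^{-1}\bar\partial^*_{\mathbf M}f_\lambda. \tag{20}$$
*Then* (b) *is false.*

**Proof.** Choose $j$ with $\eta j>a+1$, and polynomials $p_1,p_2$ with
$$1=T^{k/w}p_1(T)+(1-T)^jp_2(T).$$
Then $p_1(1)=1$. Let $\|v\|_{\Pi^b}\le1$, and let $g$ be one of the forms in (20). We have
$$(v,g)=(v_0,g)+\big((T^*)^{k/w}v_1,\,p_1(T)g\big)+\big(v_1,(1-T)^jp_2(T)g\big).$$
Expanding $p_1,p_2$ in powers of $1-T$ and using (18) and (20), we get $|(v,g)|\le C\lambda^{-b}(\|g\|_{L^1}+o(1)J_\lambda)$. So for large $\lambda$ the functional $\Psi_\lambda(v)=\lambda^a(v,f_\lambda)/J_\lambda$ satisfies
$$|\Psi_\lambda(v)|\le C\lambda^{a-b}\|v\|_{\Pi^b},\qquad|\Psi_\lambda(\bar\partial_{\mathbf M}v)|\le C\epsilon\|v\|_{\Pi^{a+1}}. \tag{21}$$

Put $F_\lambda=\lambda^{-a}f_\lambda$. Then $\Psi_\lambda(F_\lambda)=1$. By (17) and (19), $\|F_\lambda\|_{\Pi^a}\le C$ and $\|\bar\partial_{\mathbf M}F_\lambda\|_{\Pi^a}\le C\epsilon\lambda$.

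Assume (b), and choose a sequence $\lambda\to\infty$ along which $\mathbf H_rF_\lambda$ converges in $\Pi^a$. For $\sigma<\lambda$ in this sequence, apply $\Psi_\lambda$ to (3) with $f=F_\lambda-F_\sigma$. By (21),
$$|1-\Psi_\lambda(F_\sigma)|\le C\epsilon+C\|\mathbf H_rF_\lambda-\mathbf H_rF_\sigma\|_{\Pi^a}.$$
For fixed $\sigma$ we have $\Psi_\lambda(F_\sigma)\to0$, by (21) with $b=a+1$. Letting $\lambda\to\infty$ and then $\sigma\to\infty$ gives $1\le C\epsilon$, which is false for small $\epsilon$. $\square$

**Proof of Proposition 4.1.** Suppose first that the brackets of length at most $N$ do not span the tangent space at a point $x$. Take privileged coordinates $y_i$ at $x$ for the filtration in which $T^c(\mathbf M)$ has weight 1 and arbitrary fields have weight $N+1$ (see [BS]). The coordinates have weights $w_i\le N+1$, one of them, $y_0$, has weight $N+1$, and $X_jy_i$ vanishes to weighted order at least $w_i-1$.

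In the variables $y_i'=\delta^{-w_i}y_i$, the fields $\delta X_j$ and $\delta^{N+1}\partial/\partial y_i$ are thus bounded in $C^\infty_{loc}$ as $\delta\to0$. With $0\ne\chi\in C_0^\infty$ put
$$\lambda^N=\delta^{-N-1-1/N},\qquad f_\lambda=e^{i\delta^{-1/N}y_0'}\chi(y')\,\bar\omega_1\wedge\dots\wedge\bar\omega_r.$$
On forms of this kind, each $X_j$ produces a factor $O(\delta^{-1-1/N})=o(\lambda)$, and an arbitrary field produces a factor $O(\lambda^N)$. The operator $T=-i\lambda^{-N}\partial/\partial y_0$ acts on the amplitude as $1-i\delta^{1/N}\partial/\partial y_0'$. So this one family satisfies (19) and (20) for every $\epsilon$, and (b) is false.

Now let $\mathbf M$ have type at most $N$, so that the norms (2) may be computed with the fields $X_j$ alone. Suppose that $D(r)$ fails. Then there is a sequence of characteristic covectors with $|\mathcal L_\theta|=1$, whose base points converge, and whose ordered eigenvalues tend to numbers $\nu_j$ with
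$$\nu_j\le0\ \ (j\le r),\qquad\nu_j\ge0\ \ (j>r).$$
Given $\epsilon$, fix one of them, $\theta\in T_x^*\mathbf M$, with eigenvalues $\mu_j$ satisfying $|\mu_j-\nu_j|\le\epsilon^2$. Diagonalize $\mathcal L_\theta$ by a constant unitary change of a fixed frame. The resulting frames $Z_j$ are bounded independently of $\epsilon$.

Choose coordinates $(z,t)\in\mathbb C^n\times\mathbb R^m$ centered at $x$, with $Z_j=\partial/\partial z_j$ at $x$. Choose a real function $\varphi$ with
$$d\varphi(x)=\theta,\qquad X_iX_j\varphi(x)=\tfrac12\theta([X_i,X_j]).$$
The second condition is arranged by subtracting a quadratic polynomial in $z,\bar z$. Consider functions of the form $e^{i\lambda^2\varphi}\,U(\lambda z,\lambda^{3/2}t)$. By Taylor's formula, $\lambda^{-1}Z_j$ and $\lambda^{-1}\bar Z_j$ act on the amplitude $U$ as
$$\frac\partial{\partial z_j}-\frac12\mu_j\bar z_j\quad\text{and}\quad\frac\partial{\partial\bar z_j}+\frac12\mu_jz_j, \tag{22}$$
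up to first order operators with coefficients $O(\lambda^{-1/2})$ in $C^\infty_{loc}$. Take an index $l$ with $|\mu_l|=1$. Up to an error of the same kind, $T=\lambda^{-2}\mu_l^{-1}[Z_l,\bar Z_l]$ acts as the identity.

Let $\chi\in C_0^\infty$ be equal to 1 near the origin, and put
$$h(z)=\exp\Big(-\frac12\sum|\nu_j||z_j|^2\Big),\qquad U(z,t)=\chi(\epsilon z,t)h(z),$$
$$f_\lambda=e^{i\lambda^2\varphi}\,U(\lambda z,\lambda^{3/2}t)\,\bar\omega_1\wedge\dots\wedge\bar\omega_r.$$
Then (20) holds with $w=2$ and $\eta=1/2$.

To verify (19), consider sums of terms $\tilde\chi(\epsilon z,t)P(z)h(z)$. Here $\tilde\chi$ ranges over a bounded subset of $C_0^\infty$, and $P$ is a monomial of bounded degree in those $z_j,\bar z_j$ for which $\nu_j\ne0$. The operators (22) preserve this class with bounds independent of $\epsilon$, since $|\mu_j|\le\epsilon^2$ when $\nu_j=0$. Its elements have supremum at most $C$. Their $L^1$ norms and squared $L^2$ norms are at most $C\|U\|_{L^2}^2$.

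The only derivatives occurring in $\bar\partial_{\mathbf M}f_\lambda$ and $\bar\partial^*_{\mathbf M}f_\lambda$ are $\bar Z_j$ with $j>r$ and $Z_j$ with $j\le r$. The corresponding operators (22), with $\nu_j$ in place of $\mu_j$, annihilate $h$. Hence, with $\mu_j$, they map $U$ to $\epsilon$ times an element of the class. This proves (19) for large $\lambda$, and (b) is false by Lemma 4.2.

The same computation gives
$$\|\bar\partial_{\mathbf M}f_\lambda\|_{L^2}^2+\|\bar\partial^*_{\mathbf M}f_\lambda\|_{L^2}^2\le C\epsilon^2\lambda^2J_\lambda.$$
On the other hand $(Tf_\lambda,f_\lambda)=(1+o(1))J_\lambda$, and integration by parts yields $\lambda^2J_\lambda\le C\|f_\lambda\|^2_{W^1}$. So (4) is false as well. $\square$

Propositions 2.2 and 4.1 together prove Theorems 1 and 2.
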